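\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\AA{\mathbb{A}}\def\BB{\mathbb{B}}\def\EE{\mathbb{E}}\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}\def\LL{\mathbb{L}}\def\MM{\mathbb{M}}\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}\def\TT{\mathbb{T}}\def\ZZ{\mathbb{Z}}
\def\Qbar{\overline{\QQ}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mug}{{\boldsymbol\mu}}
\newcommand{\Gd}{\Gamma^{\mathrm{div}}}
\newcommand{\Gp}{\Gamma^{p\text{-}\mathrm{div}}}
\newcommand{\GS}{\Gamma^{S\text{-}\mathrm{div}}}
\newcommand{\FD}{\textup{(FD$_p$)}}

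\title{Small points in radical extensions of infinite algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\FF$ be an algebraic extension of $\QQ$, $\Gamma\subseteq\FF^\times$ a finitely generated group, and $S$ a finite set of primes. Suppose that, above each $p\in S$, the places at which $\FF$ has finite different form a set of positive measure. We prove that all points of $\FF(\GS)$ below an explicit height lie, up to radicals, in one extension $\FF_0/\FF$ of explicitly bounded degree. Hence $\FF(\GS)\setminus\Gd$ has the Bogomolov property if and only if $\FF_0\setminus\Gd$ has it. This strengthens a criterion of Conti, Del Corso, Plessis and Terracini, in which $\FF$ must be Galois over a number field and discretely valued at a place above $p$. We also show that their criterion becomes false if either of these two hypotheses is simply deleted.
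\end{abstract}
\maketitle

\section*{Introduction}

Let $h$ be the absolute logarithmic Weil height. A set of algebraic numbers has the \emph{Bogomolov property}, or property (B), if the non-zero values of $h$ on it stay away from $0$ \cite{BZ}. Among the infinite extensions of $\QQ$ with this property are the abelian extensions of number fields \cite{AD,AZ}, the Galois extensions with a finite local degree \cite{BZ}, and the torsion fields of elliptic curves over $\QQ$ \cite{Ha}.

Radical extensions usually fail (B), because $h(a^{1/n})=h(a)/n$. The question is then whether they have any other small points. For a group $\Gamma\subseteq\Qbar^\times$ and a set $S$ of primes, write $\GS$ for the group of all $x$ such that $x^n\in\Gamma$ for some product $n$ of primes in $S$. Write $\Gd$ when all primes are allowed. The following is a special case of \cite[Conjecture 3.4]{Re}.

\begin{conjecture}[R\'emond]\label{conj}
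If $\KK$ is a number field and $\Gamma\subseteq\KK^\times$ is finitely generated, then $\KK(\Gd)\setminus\Gd$ has property \textup{(B)}.
\end{conjecture}

The first results, for one generator and one prime, are due to Amoroso \cite{Am} and Plessis; see the introduction of \cite{CDPT} for the history. Conti, Del Corso, Plessis and Terracini then obtained a criterion which allows any finite rank and an infinite base field.

\begin{theorem}[{\cite[Theorem 5.1]{CDPT}}]\label{thm:CDPT}
Let $\FF/\QQ$ be algebraic, $\Gamma\subseteq\FF^\times$ finitely generated, and $p$ a prime. The set $\FF(\Gp)\setminus\Gd$ has property \textup{(B)} provided that:
\begin{itemize}
\item[a)] $\FF$ is a Galois extension of a number field;
\item[b)] for all finite $\FF'/\FF$, property \textup{(B)} holds for $\FF'\setminus\Gd$;
\item[c)] at least one place of $\FF$ above $p$ is discrete.
\end{itemize}
\end{theorem}

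Some hypothesis like b) is unavoidable, and it is natural to ask whether b) alone is enough. We show that it is not, but that a) and c) can be replaced together by one weaker condition, which is purely local.

For a finite extension $K/\Q_p$ let $d(K)$ be the valuation of its different, normalized so that $p$ has valuation $1$. The \emph{weight} of a place $v$ of a number field $\KK$ is $n_v=[\KK_v:\QQ_v]/[\KK:\QQ]$. The weight of a set of places is the sum of their weights.

\begin{definition}
An algebraic extension $\FF/\QQ$ satisfies \FD, with parameters $D\in\ZZ_{\ge0}$ and $\delta\in(0,1]$, if in every number field $\KK\subseteq\FF$ the set of places $v\mid p$ with $d(\KK_v)\le D$ has weight at least $\delta$.
\end{definition}

The weights define a probability measure on the places of $\FF$ above $p$. Condition \FD{} holds for some $D,\delta$ exactly when the places with finite different have positive measure. These are the places that are not deeply ramified in the sense of \cite{CG}. Hypotheses a) and c) together imply \FD{} (Lemma \ref{lem:FD}). However, \FD{} involves no normality, and it allows every place above $p$ to be non-discrete.

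\begin{theorem}\label{thm:main}
Let $S$ be a finite set of primes, with largest element $P$. Let $\FF/\QQ$ be an algebraic extension satisfying \FD{} with parameters $D,\delta$ for every $p\in S$, and let $\Gamma\subseteq\FF^\times$ be generated by $r$ elements. There is a field $\FF\subseteq\FF_0\subseteq\FF(\GS)$ with
\[
[\FF_0:\FF]\le\prod_{p\in S}p^{\,1+2(D+7)(r+1)}
\]
and with the following properties.
\begin{enumerate}
\item Every $\alpha\in\FF(\GS)^\times$ with
$h(\alpha)<\frac{1}{44}\,\delta^3P^{-6(D+7)(r+2)}$
belongs to $\FF_0^\times\cdot\GS$.
\item The set $\FF(\GS)\setminus\Gd$ has property \textup{(B)} if and only if $\FF_0\setminus\Gd$ has property \textup{(B)}.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{thm:CDPT}. Part (1) needs no form of b), and both bounds depend on $\Gamma$ only through $r$. Part (2) replaces b) by a necessary and sufficient condition on a single field. Our second result shows that a local hypothesis is really needed.

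\begin{theorem}\label{thm:counter}
For every prime $p$ there are algebraic extensions $\FF\subseteq\widetilde\FF$ of $\QQ$ such that:
\begin{enumerate}
\item $\FF$ embeds in $\QQ_p$, and $\widetilde\FF/\QQ$ is Galois;
\item every finite extension of $\widetilde\FF$ has property \textup{(B)};
\item for every finitely generated $\Gamma\subseteq\Qbar^\times$, property \textup{(B)} fails for $\FF(\mug_{p^\infty})\setminus\Gd$.
\end{enumerate}
\end{theorem}

Thus $\FF$ satisfies b) and c), and $\widetilde\FF$ satisfies a) and b). The conclusion of Theorem \ref{thm:CDPT} fails for both, even when $\Gamma=\{1\}$. In particular, in Theorem \ref{thm:main} a set of places of positive measure cannot be replaced by a non-empty set, and \FD{} cannot be omitted for Galois fields.

We do not prove Conjecture \ref{conj}. The height bound in Theorem \ref{thm:main} tends to $0$ as $P$ grows, so it gives nothing for infinite $S$.

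\subsection*{Consequences of the main theorem}
In \cite[Theorem 0.4]{CDPT}, finite sets $S$ are treated under the further assumption that, for all $p\in S$ but one, $\Gamma$ consists of units at the chosen place above $p$. This assumption is no longer needed.

\begin{cor}\label{cor:b}
Let $\Gamma\subseteq\FF^\times$ be finitely generated. If $\FF$ satisfies \textup{b)}, and satisfies \FD{} for each $p$ in a finite set $S$, then $\FF'(\GS)\setminus\Gd$ has property \textup{(B)} for every finite extension $\FF'/\FF$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:FD}, Theorem \ref{thm:main} applies to $\FF'$.
\end{proof}

Next, b) is automatic when a positive proportion of the places above $p$ have bounded degree. Non-Galois fields of this kind are studied in \cite{DK}. The following result extends the corollary of \cite{CDPT} on totally $v$-adic fields.

\begin{cor}
Let $p$ be a prime, $f\ge1$ an integer and $\delta>0$. Suppose that in every number field $\KK\subseteq\FF$ the places $v\mid p$ with $[\KK_v:\QQ_p]\le f$ have weight at least $\delta$. Then $\FF(\mug,\Gp)\setminus\Gd$ has property \textup{(B)} for every finitely generated $\Gamma\subseteq\Qbar^\times$.
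\end{cor}

\begin{proof}
The hypothesis passes to finite extensions, with a larger $f$, so we may assume $\Gamma\subseteq\FF^\times$. Let $\mug'$ be the group of roots of unity of order prime to $p$. The field $\FF(\mug')$ satisfies \FD{} by Lemma \ref{lem:FD}. By Corollary \ref{cor:b}, it suffices to prove (B) for $\FF(\mug')$, for every $\FF$ as in the statement. We use the Frobenius argument of \cite{AD,ADZ}.

Let $\alpha\in\KK(\mug_N)^\times$, with $\KK\subseteq\FF$ a number field and $p\nmid N$. Put $q=p^{f!}$, and call a place of $\KK(\mug_N)$ good if it lies above one of the places $v$ in the statement. At a good place, some element $\phi$ of the decomposition group induces $x\mapsto x^q$ on the residue field. It acts on $\mug_N$ by the $q$-th power, so it is the same for all good places. The good places at which $\alpha$ is not a unit have weight at most $2fh(\alpha)/\log p$, which is at most $\delta/2$ if $h(\alpha)$ is small. At the other good places, $\ord(\phi\alpha/\alpha^q-1)\ge1/f$. By Lemma \ref{lem:amp}, if $h(\alpha)$ is small in terms of $p,f,\delta$, then $\phi\alpha/\alpha^q$ is a root of unity. Then $h(\alpha)=qh(\alpha)$, so $h(\alpha)=0$.
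\end{proof}

Finally, suppose that the root discriminants of the number fields in $\FF$ are at most $R$. Then $\sum_{v\mid p}n_vd(\KK_v)\le\log R/\log p$, so \FD{} holds for every $p$, and Theorem \ref{thm:main} applies to every finite $S$. For these fields Jha and Thangadurai \cite[Theorem A]{JT} deduce b) from the absolute spectral height theorem of OpenAI. Granting that theorem, $\FF(\GS)\setminus\Gd$ therefore has property (B). Nothing else in this paper depends on it.

\subsection*{Outline of the paper}
As in \cite{Am,CDPT}, we descend the radical tower by means of congruences coming from wild ramification. The use of a normal closure to pass from local to global Galois groups is taken from \cite{CDPT}, which builds on work of Conti, Piras and Terracini. Here we do not need the local tower to be totally ramified, nor its Lie filtration. We use only a uniform bound for the different of a radical extension, and the pigeonhole principle over the places takes the role of hypothesis a).

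Sections \ref{sec:heights} and \ref{sec:rad} contain preliminaries. The local estimates are in Section \ref{sec:FD}, and Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:cond} gives an absolute height gap for Kummer extensions of large conductor. In Section \ref{sec:counter} we apply it to radicals twisted by characters of the cyclotomic $\ZZ_p$-extension, and obtain Theorem \ref{thm:counter}.

\subsection*{Notation}
\begin{itemize}
\item[--] $\mug$, $\mug_n$, $\mug_{p^\infty}$: the roots of unity of any order, of order dividing $n$, and of $p$-power order; $\zeta_n$ is a generator of $\mug_n$.
\item[--] $|\cdot|_v$ extends a standard absolute value of $\QQ$, so that $h(\alpha)=\sum_vn_v\log\max(1,|\alpha|_v)$.
\item[--] $\ord$, or $\ord_v$: the $p$-adic valuation with $\ord(p)=1$.
\item[--] $\mathcal O_K$: the ring of integers of $K$.
\item[--] $d(M/K)$: the valuation $\ord$ of the different of an extension of $p$-adic fields.
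\end{itemize}

\section{Preliminary results on heights}\label{sec:heights}

We shall use the theorem of Amoroso and Zannier \cite[Theorem 1.1]{AZ} in this form: \emph{every abelian extension of a number field has property} (B). The next lemma is due to R\'emond; see \cite[Theorem 1.2]{CDPT}.

\begin{lemma}\label{lem:remond}
Let $\EE/\QQ$ be algebraic and $\Gamma=\langle\gamma_1,\dots,\gamma_r\rangle\subseteq\EE^\times$. If $\EE\setminus\Gd$ has property \textup{(B)}, then so does $(\EE^\times\cdot\Gd)\setminus\Gd$.
\end{lemma}

\begin{proof}
Let $h\ge c>0$ on $\EE^\times\setminus\Gd$, and fix an integer $Q\ge1$ with $\sum h(\gamma_i)\le cQ/2$. Up to a root of unity, an element of the larger set is $\alpha=y\prod\gamma_i^{x_i}$, with $y\in\EE^\times\setminus\Gd$ and $x_i\in\QQ$. Dirichlet's theorem gives integers $1\le q\le Q^r$ and $k_i$ with $|qx_i-k_i|\le1/Q$. Then $c\le h(y^q\prod\gamma_i^{k_i})\le Q^rh(\alpha)+c/2$.
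\end{proof}

The following use of the Vandermonde determinant is classical; compare \cite[Theorem D]{JT}.

\begin{lemma}\label{lem:amp}
Let $\delta,\eta\in(0,1]$, and let $\beta$ be an element of a number field such that $\ord_v(\beta-1)\ge\eta$ on a set of places $v\mid p$ of weight at least $\delta$. Then $\beta\in\mug_{p^\infty}$ or $h(\beta)\ge(\delta\eta)^3/11$.
\end{lemma}

\begin{proof}
A root of unity which reduces to $1$ at a place above $p$ lies in $\mug_{p^\infty}$. So assume $\beta\notin\mug$. Put $\lambda=\delta\eta$, $T=\lceil9/\lambda^2\rceil$ and $V(X)=\prod_{0\le i<j<T}(X^{j-i}-1)$. This polynomial has degree $(T^3-T)/6$. On the unit circle $|V|$ is the modulus of a Vandermonde determinant, so $|V|\le T^{T/2}$ there. The product formula for $V(\beta)\ne0$ gives
\[
\frac{T(T-1)}2\,\lambda\log p\le\frac T2\log T+\frac{T^3-T}6\,h(\beta).
\]
Now $(\log T)/(T-1)\le T^{-1/2}\le\lambda/3$ and $\log p>2/3$. Hence $h(\beta)\ge\lambda/(T+1)\ge\lambda^3/11$.
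\end{proof}

\section{Preliminaries on radical towers}\label{sec:rad}

In this section $\FF$ is an algebraic extension of $\QQ$ containing $\mug_{2p}$, with $\FF\cap\mug_{p^\infty}=\mug_{p^s}$ finite. The group $\Gamma\subseteq\FF^\times$ is generated by $r$ elements. Put $\LL=\FF(\Gp)$, $G=\Gal(\LL/\FF)$ and $H=\Gal(\LL/\FF(\mug_{p^\infty}))$.

The cyclotomic character $\chi$ identifies $G/H$ with $1+p^s\ZZ_p\cong\ZZ_p$. By Kummer theory, $H$ is a free $\ZZ_p$-module of rank at most $r$, on which $G$ acts through $\chi$. Thus $G$ is a pro-$p$ group, and lifting a topological generator of $G/H$ gives a splitting
\[
G=H\rtimes(1+p^s\ZZ_p),\qquad (x,u)(x',u')=(x+ux',uu').
\]
For $m\ge n\ge s$ put $G_{m,n}=p^nH\rtimes(1+p^m\ZZ_p)$. This is the kernel of the map $G\to(H/p^nH)\rtimes(\ZZ/p^m\ZZ)^\times$, so it is open and normal. Its fixed field $\LL_{m,n}$ contains $\mug_{p^m}$.

\begin{lemma}\label{lem:kummer}
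\begin{enumerate}
\item The field $\LL_{n,n}$ is generated over $\FF$ by $p^n$-th roots of elements of $\FF$.
\item Let $U\subseteq G$ be an open subgroup and $\alpha\in\LL^\times$. If $\sigma\alpha/\alpha\in\mug_{p^\infty}$ for all $\sigma\in U$, then $U$ fixes $\alpha/\gamma$ for some $\gamma\in\Gp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each homomorphism $\lambda:H\to\mug_{p^n}$, the map $(x,u)\mapsto\lambda(x)$ is a continuous cocycle of $G$. By Hilbert's Theorem 90 it has the form $\sigma\mapsto\sigma y_\lambda/y_\lambda$, and then $y_\lambda^{p^n}\in\FF$. The subgroup fixing $\zeta_{p^n}$ and all the $y_\lambda$ is $G_{n,n}$.

(2) Replacing $\FF$ by the fixed field of $U$, we may assume $U=G$. On $H$, the map $\sigma\mapsto\sigma\alpha/\alpha$ is a continuous character. The characters $\sigma\mapsto\sigma\gamma/\gamma$, for $\gamma\in\Gp$, form a group which separates the points of $H$, so they exhaust its dual. We may therefore assume that $H$ fixes $\alpha$. Let $g$ lift a topological generator of $G/H$. As $\chi(g)\ne1$, we can write $g\alpha/\alpha=\zeta^{\chi(g)-1}$ with $\zeta\in\mug_{p^\infty}\subseteq\Gp$. Then $G$ fixes $\alpha/\zeta$.
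\end{proof}

\section{The (FD) condition and ramification}\label{sec:FD}

We recall some facts on differents from \cite[Chapters III and IV]{Se}. The function $d$ is additive in towers and does not increase under base change. It is less than $1$ for tame extensions. If $K/\QQ_p$ has ramification index $e$, then $d(K)<1+\ord(e)$. For $n\ge1$ we have $d(\QQ_p(\mug_{p^n}))=n-1/(p-1)$. If $M/K$ is Galois and $\mathcal O_M=\mathcal O_K[z]$, then
\[
d(M/K)=\sum_{\sigma\ne1}i(\sigma),\qquad\text{where}\quad
i(\sigma)=\ord(\sigma z-z)=\min_{y\in\mathcal O_M}\ord(\sigma y-y).
\]
Moreover $i(\sigma\tau)\ge\min(i(\sigma),i(\tau))$, and $i(\sigma)=0$ outside the inertia group.

\begin{lemma}\label{lem:FD}
\begin{enumerate}
\item Hypotheses \textup{a)} and \textup{c)} of Theorem \ref{thm:CDPT} imply \FD.
\item Let $\FF$ satisfy \FD{} with parameters $D,\delta$. Let $\TT$ be an algebraic extension of a number field $\KK_0\subseteq\FF$. Suppose that, for an integer $D'$, every finite subextension of $\TT/\KK_0$ has relative different of valuation at most $D'$ at all places above $p$. Then $\FF\TT$ satisfies \FD{} with parameters $D+D',\delta$. In particular, \FD{} passes to finite extensions.
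\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to test \FD{} on a cofinal family of number fields, since enlarging $\KK$ can only decrease the weight in question.

(1) Let $\FF$ be Galois over the number field $\KK_0$, and let the discrete place lie above $v_0$. All places of $\FF$ above $v_0$ have the same finite ramification index. So for $\KK_0\subseteq\KK\subseteq\FF$, the numbers $d(\KK_v)$ with $v\mid v_0$ are uniformly bounded. These places have weight $n_{v_0}$.

(2) For number fields $\KK_0\subseteq\KK\subseteq\FF$ and $\KK_0\subseteq\TT'\subseteq\TT$, and places $w\mid v\mid p$, we have $d((\KK\TT')_w)\le d(\KK_v)+D'$.
\end{proof}

The next bound is of the type proved by Fontaine \cite{Fo}. Its point is that it depends neither on $K$ nor on the radicands.

\begin{lemma}\label{lem:upper}
Let $K/\QQ_p$ be finite, $n\ge1$, and let $M/K$ be a finite extension generated by $p^n$-th roots of elements of $K$. Then $d(M/K)\le n+2$.
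\end{lemma}

\begin{proof}
The group $K^\times$ is generated by uniformizers. After enlarging $M$, we may therefore assume that it is the splitting field of finitely many Eisenstein polynomials $X^{p^n}-\varpi$. Choose $\sigma\ne1$ in $\Gal(M/K)$ with $i(\sigma)$ maximal, and a root $x$ of one of these polynomials with $\sigma x\ne x$. Put $E=K(x)$ and $J=\Gal(M/E)$.

We follow Tate's argument in \cite[Chapter IV, Proposition 3]{Se}. Write $x=A(z)$ with $A\in\mathcal O_K[X]$. Then $\prod_{\tau\in J}(X-\tau z)$ divides $A(X)-x$ in $\mathcal O_E[X]$. Apply $\sigma$ to the coefficients and evaluate at $z$. This gives
\[
\ord(\sigma x-x)\ge\sum_{\tau\in J}i(\sigma\tau)\ge\sum_{\tau\in J\setminus\{1\}}i(\tau)=d(M/E),
\]
where the second inequality uses the maximality of $i(\sigma)$. Since $\sigma x/x$ is a root of unity other than $1$, the left side is at most $1+\ord(x)$. Also $d(E/K)=n+(p^n-1)\ord(x)$. Adding, we get $d(M/K)\le n+1+\ord(\varpi)\le n+2$.
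\end{proof}

\begin{proposition}\label{prop:local}
Let $K/\QQ_p$ be finite with $d(K)\le D$, where $D$ is an integer, and put $k=D+5$. Let $j\ge1$, let $E/K$ be a finite extension generated by $p^j$-th roots of elements of $K$, and let $M/E$ be a finite Galois extension containing $\zeta=\zeta_{p^{j+k}}$. Then there is $\sigma\in\Gal(M/E)$ with $\sigma\zeta\ne\zeta$ and
\[
\ord(\sigma y/y-1)\ge1/[M:E]\qquad\text{for all }y\in M^\times.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:upper},
\[
\sum_{\sigma\zeta\ne\zeta}i(\sigma)=d(M/E)-d(M/E(\zeta))=d(E(\zeta))-d(E)\ge(j+k-1)-(D+j+2)=2.
\]
Let $e$ be the ramification index of $M/E$. At most $e$ terms of the sum are non-zero, so one of them has $i(\sigma)\ge2/e$. A uniformizer of $M$ has valuation at most $1/e$. Hence $\ord(\sigma y/y-1)\ge1/e$ whenever $y$ is a unit or a uniformizer, and therefore for all $y\in M^\times$.
\end{proof}

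\section{Proof of the main theorem}\label{sec:main}

We first treat one prime.

\begin{proposition}\label{prop:one}
Let $\FF\supseteq\mug_{2p}$ satisfy \FD{} with parameters $D,\delta$, and put $k=D+5$. Let $\Gamma\subseteq\FF^\times$ be generated by $r$ elements. If $\alpha\in\FF(\Gp)^\times$ and $h(\alpha)<\frac1{44}\delta^3p^{-6k(r+2)}$, then
\[
\sigma^{p^{2k}}(\alpha)/\alpha\in\mug_{p^\infty}\qquad\text{for all }\sigma\in\Gal(\FF(\Gp)/\FF).
\]
\end{proposition}

\begin{proof}
There is a number field $\KK\subseteq\FF$ containing $\Gamma$ and $\mug_{2p}$ with $\alpha\in\KK(\Gp)$. So we may assume that $\FF$ is a number field. We use the notation of Section \ref{sec:rad}. Since $\mug_{p^s}\subseteq\FF$, we have $s\le D+1\le k$.

Let $N$ be the group of all $\tau\in G$ such that $\tau\alpha'/\alpha'\in\mug_{p^\infty}$ for every $\alpha'$ in the orbit $G\alpha$. It is an open normal subgroup of $G$.

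\smallskip
\emph{Claim. Let $s\le j\le n\le j+k\le m\le j+2k$. If $G_{m,n}\subseteq N$, then $N\cap G_{j,j}$ contains an element $(x,u)$ with $u\not\equiv1\pmod{p^{j+k}}$.}
\smallskip

Put $\EE=\LL_{j,j}$ and $\MM=\LL_{m,n}$. Then $[\MM:\EE]\le Q:=p^{k(r+2)}$. Let $w$ be a place of $\MM$ above a place $v\mid p$ of $\FF$ with $d(\FF_v)\le D$. By Lemma \ref{lem:kummer}(1), Proposition \ref{prop:local} applies to $\FF_v\subseteq\EE_w\subseteq\MM_w$, and gives an element $\sigma_w\in\Gal(\MM/\EE)$. These places $w$ have weight at least $\delta$, so one element $\sigma$ occurs as $\sigma_w$ on a set of weight at least $\delta/Q$. Lemma \ref{lem:amp}, with $\eta=1/Q$, now shows that
\begin{equation}\label{eq:fix}
y\in\MM^\times,\quad h(y)<\tfrac1{22}\delta^3Q^{-6}\quad\Longrightarrow\quad\sigma y/y\in\mug_{p^\infty}.
\end{equation}
Lift $\sigma$ to $G_{j,j}$. It moves $\zeta_{p^{j+k}}$, so it remains to prove that $\sigma\in N$.

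Let $\alpha'\in G\alpha$. By Lemma \ref{lem:kummer}(2), $\alpha'=\gamma y_0$ with $\gamma\in\Gp$ and $y_0\in\MM^\times$. Put $y=\sigma y_0/y_0\in\MM^\times$. Modulo $\mug_{p^\infty}$ we have $\sigma\alpha'\equiv y\alpha'$. Thus $h(y)\le2h(\alpha)$, and \eqref{eq:fix} gives $\sigma y\equiv y$. It follows that $\sigma^i\alpha'\equiv y^i\alpha'$ for all $i\ge1$. As $G$ is a pro-$p$ group, $\sigma^i\alpha'=\alpha'$ for some power $i$ of $p$. Hence $y\in\mug_{p^\infty}$, which proves the claim.

\smallskip
Now choose $m\ge n\ge s$ with $G_{m,n}\subseteq N$ and $m+n$ minimal.

Suppose that $m\ge n+k$. Put $j=m-k\ge n$ and apply the claim to $G_{m,j}\subseteq N$. We get $(x,u)\in N$ with $x\in p^jH\subseteq N$ and $u\not\equiv1\pmod{p^m}$. Then $(0,u)\in N$, and the closed group generated by $u$ contains $1+p^{m-1}\ZZ_p$. So $G_{m-1,n}\subseteq N$, against minimality. Hence $m<n+k$.

Suppose that $n\ge s+k$. The claim with $j=n-k$ gives $(x,u)\in N$ with $u\not\equiv1\pmod{p^n}$. Taking commutators with $H$, we find $N\supseteq(u-1)H\supseteq p^{n-1}H$. So $G_{m,n-1}\subseteq N$, again against minimality.

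Therefore $n<s+k\le2k$ and $m<s+2k$, whence $G_{s+2k,2k}\subseteq N$. For $e=p^{2k}$, every power $(x,u)^e=((1+u+\dots+u^{e-1})x,u^e)$ lies in $G_{s+2k,2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\LL=\FF(\GS)$ and $\FF_1=\FF(\mug_{2p}:p\in S)\subseteq\LL$, so that $[\FF_1:\FF]\le\prod_{p\in S}p$. The field $\LL$ is the compositum of the pro-$p$ extensions $\FF_1(\Gp)$ of $\FF_1$. Hence
\[
\Gal(\LL/\FF_1)=\prod_{p\in S}G_p,\qquad G_p=\Gal(\LL/\FF^{(p)}),\qquad\FF^{(p)}=\FF_1(\Gamma^{(S\setminus\{p\})\text{-}\mathrm{div}}),
\]
and $\LL=\FF^{(p)}(\Gp)$. We obtain $\FF^{(p)}$ from $\FF$ by adjoining $\mug_{2p}$ and roots of order prime to $p$ of elements of $\Gamma$. The first step has different of valuation at most $1$ above $p$, and the second is tame there. By Lemma \ref{lem:FD}, $\FF^{(p)}$ satisfies \FD{} with parameters $D+2,\delta$. In particular it contains only finitely many $p$-power roots of unity.

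Put $e_p=p^{2(D+7)}$, and let $U_p$ be the closed subgroup of $G_p$ generated by the $e_p$-th powers. The description in Section \ref{sec:rad} gives $[G_p:U_p]\le e_p^{r+1}$. Let $\FF_0$ be the fixed field of $\prod_pU_p$. Its degree over $\FF$ satisfies the stated bound.

Let $\alpha$ be as in (1). By Proposition \ref{prop:one} over $\FF^{(p)}$, we have $\sigma\alpha/\alpha\in\mug_{p^\infty}$ for all $\sigma\in U_p$. By Lemma \ref{lem:kummer}(2), $U_p$ fixes $\alpha/\gamma_p$ for some $\gamma_p\in\Gp$. It also fixes $\gamma_q$ for $q\ne p$. So $\alpha/\prod_p\gamma_p\in\FF_0$, which proves (1). In (2), one implication is trivial, and the other follows from (1) and Lemma \ref{lem:remond}.
\end{proof}

\section{Kummer extensions of large conductor}\label{sec:cond}

To prove Theorem \ref{thm:counter} we need a height gap which depends neither on the base field nor on the degree.

\begin{proposition}\label{prop:cond}
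Let $m\ge2$, let $\KK\supseteq\mug_m$ be a number field, and let $\pi^m=a\in\KK^\times$. Suppose that $a$ is a uniformizer at each place of a set $\Sigma$ of finite places, and that
\[
\nu:=-\sum_{v\in\Sigma}n_v\log|a|_v\ge200(\log m)^2.
\]
Then every $\alpha\in\KK(\pi)^\times$ with $h(\alpha)<1/25$ lies in $\KK^\times\pi^{\ZZ}$.
\end{proposition}

We shall show that $\alpha$ is a rational function of small degree in $\pi$, by a variant of Silverman's discriminant inequality \cite{Si}. The following lemma then finishes the proof. Its first step adapts the substitution $X\mapsto-X$ of Beukers and Smyth \cite{BS}. We set $h(\infty)=0$.

\begin{lemma}\label{lem:rational}
Let $g\in\Qbar(X)$ have degree $t\le m/2$, and suppose that $g$ is not of the form $bX^k$ with $k\in\ZZ$. Then
\[
\frac1m\sum_{\xi\in\mug_m}h(g(\xi))\ge\frac{\log2}8-\frac{4t\log m}m.
\]
\end{lemma}

\begin{proof}
Write $g=P/Q$ with $P,Q$ coprime, over a number field containing $\mug_m$. Let $\|\cdot\|_v$ be the Euclidean norm if $v$ is archimedean, and the maximum norm otherwise. For archimedean $v$, let $u_v$ be the mean of $\log\|(P,Q)\|_v$ on the unit circle. For finite $v$, let $e^{u_v}$ be the largest absolute value of a coefficient of $P$ or $Q$. Put $u=\sum_vn_vu_v$.

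\smallskip
\emph{Step 1: $u\ge\frac58\log2$.} The number $u$ does not change when $P$ or $Q$ is multiplied by $X$, or when $X$ is replaced by $X^2$. In this step we may therefore assume that $P(0)Q(0)\ne0$ and that $g$ is not even. Then $g(-X)\ne\pm g(X)$. Put
\[
A=P(X)Q(-X),\qquad B=P(-X)Q(X),\qquad W=AB(A+B)(A-B)\ne0.
\]
Let $w$ be the leading coefficient of $W$. The polynomials $A\pm B$ are twice the even and odd parts of $A$. So $\log|w|_v\le8u_v+\log|4|_v$ at finite places. At archimedean places, use $8xy(x^2+y^2)\le(x+y)^4$ and the Cauchy--Schwarz inequality to get
\[
8|W|\le(|A|+|B|)^4\le\|(P,Q)(X)\|^4\,\|(P,Q)(-X)\|^4.
\]
By Jensen's formula, $\log|w|_v\le8u_v-\log8$. The product formula gives $8u\ge\log32$.

\smallskip
\emph{Step 2.} Let $R\ne0$ be the resultant of $P$ and $Q$, viewed as binary forms of degree $t$. We prove that, at every place,
\begin{equation}\label{eq:loc}
\sum_{\xi\in\mug_m}\log\|(P,Q)(\xi)\|_v\ge(m-2t)u_v+\log|R|_v+2t\log\min(1,|m|_v).
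\end{equation}

Let $v$ be finite. The inequality is invariant under scaling $(P,Q)$, and under replacing $P$ or $Q$ by $P+Q$. So we may assume that both have Gauss norm $1$. Let $a_i,b_j\in\mathbb P^1(\overline{\QQ_v})$, for $1\le i,j\le t$, be the zeros of the two forms. Let $\lambda\ge0$ be minus the logarithm of the chordal distance, which is ultrametric. Then
\[
-\log\|(P,Q)(\xi)\|_v=\min\Big(\sum_i\lambda(\xi,a_i),\sum_j\lambda(\xi,b_j)\Big),\qquad-\log|R|_v=\sum_{i,j}\lambda(a_i,b_j).
\]
Attach each of the $2t$ zeros $z$ to a nearest point $\xi_z\in\mug_m$. We have
\[
\sum_{\xi\ne\xi_z}\lambda(\xi,z)\le\sum_{\xi\ne\xi_z}\lambda(\xi,\xi_z)=-\log|m|_v.
\]
So, at a total cost of at most $-2t\log|m|_v$, we may keep in the minimum for each $\xi$ only the zeros attached to $\xi$. This minimum is then at most the sum of $\min(\lambda(\xi,a_i),\lambda(\xi,b_j))\le\lambda(a_i,b_j)$ over the pairs attached to $\xi$. Summing over $\xi$ gives \eqref{eq:loc}.

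Let $v$ be archimedean, and assume by symmetry that $\deg P=t$. Let $\mathcal P_n$ be the space of complex polynomials of degree less than $n$, with the monomials as orthonormal basis. The sequence
\[
0\longrightarrow\mathcal P_{m-2t}\xrightarrow{\ \phi\ }\mathcal P_{m-t}^2\xrightarrow{\ \psi\ }\mathcal P_m\longrightarrow0
\]
is exact, where $\phi(F)=(-QF,PF)$ and $\psi(F_1,F_2)=PF_1+QF_2$. Hence the maximal minors of $\psi$ are, up to sign, proportional to the complementary minors of $\phi$. Let $p_t$ be the leading coefficient of $P$. The minor of $\psi$ with columns $PX^i$ $(i<m-t)$ and $QX^j$ $(j<t)$ is $\pm p_t^{m-2t}R$, and its complement is $\pm p_t^{m-2t}$. By the Cauchy--Binet formula,
\[
\det(\psi\psi^*)=|R|_v^2\det(\phi^*\phi).
\]
For monic $F$, Jensen's inequality and formula give $\|\phi(F)\|\ge e^{u_v}$. Gram--Schmidt orthogonalization then yields $\det(\phi^*\phi)\ge e^{2(m-2t)u_v}$. On the other hand, the maps $F\mapsto F(\xi)/\sqrt m$ are orthonormal coordinates on $\mathcal P_m$. In these coordinates, Hadamard's inequality gives $\det(\psi\psi^*)\le\prod_\xi\|(P,Q)(\xi)\|_v^2$. This proves \eqref{eq:loc}.

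\smallskip
\emph{Step 3.} Sum \eqref{eq:loc} with the weights $n_v$, and use Step 1 and the product formula for $R$:
\[
\frac{\log2}2+\frac1m\sum_\xi h(g(\xi))\ge\Big(1-\frac{2t}m\Big)\frac{5\log2}8-\frac{2t\log m}m.
\]
The lemma follows, since $\frac58\log2\le\log m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
The extension $\KK(\pi)/\KK$ is cyclic of degree $m$, and totally ramified at the places of $\Sigma$. Put $T=\lfloor m/(100\log m)\rfloor+1$, so that $2T\le m$.

Suppose that the $2T$ elements $\pi^i$ and $\alpha\pi^i$, for $0\le i<T$, are linearly independent over $\KK$. Then their images under suitable $\tau_1,\dots,\tau_{2T}\in\Gal(\KK(\pi)/\KK)$ form a matrix with determinant $\Delta\ne0$. At every place $w$ of $\KK(\pi)$ we have
\[
|\Delta|_w\le\varepsilon_w\,|\pi|_w^{T(T-1)}\prod_j\max(1,|\tau_j\alpha|_w),
\]
with $\varepsilon_w=(2T)^T$ if $w$ is archimedean and $\varepsilon_w=1$ otherwise.

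If $w$ lies above $v\in\Sigma$, we may even take $\varepsilon_w=|\pi|_w^{T^2}$. Indeed, if $|\alpha|_w\le1$, our elements lie in the local ring of integers $\mathcal O_{\KK_v}[\pi]$. Then $\Delta$ is an integral combination of determinants $\det(\tau_j\pi^{k_i})$ with distinct $k_i\ge0$, so $|\Delta|_w\le|\pi|_w^{T(2T-1)}$. If $|\alpha|_w>1$, apply the same argument after dividing the $2T$ elements by $\alpha$.

The product formula now gives $T^2\nu/m\le T\log(2T)+2Th(\alpha)$. Hence $\nu<100\log m\,(\log m+2/25)<200(\log m)^2$, a contradiction.

So $\alpha=f(\pi)$ for some $f\in\KK(X)$ of degree at most $m/(100\log m)$. The values of $g(X)=f(\pi X)$ on $\mug_m$ are conjugates of $\alpha$. If $f$ were not a monomial, Lemma \ref{lem:rational} would give $h(\alpha)\ge\frac18\log2-\frac1{25}>\frac1{25}$.
\end{proof}

\section{Necessity of a local condition}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. Fix an embedding $\Qbar\subseteq\overline{\QQ_p}$. For $n\ge1$, let $\MM_n\subseteq\QQ(\mug_{p^\infty})$ be the layer of degree $p^n$ of the cyclotomic $\ZZ_p$-extension of $\QQ$. It is totally ramified at $p$ and unramified at all other primes.

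\subsection{Twisted radicals}
We construct, by induction on $n$, primes $\ell_n<q_n$ and number fields $\EE_n\subseteq\widetilde\EE_n\subseteq\NN_n$. Write $G=\Gal(\MM_n/\QQ)$, and fix an algebraic integer $\omega$ generating $\MM_n$. Implied constants may depend on $p$, $n$ and $\omega$.

Let $\ell=\ell_n\equiv1\pmod{p^n}$ be a large prime. In particular, let it exceed the discriminant of $\omega$ in absolute value, and all primes ramified in $\NN_1,\dots,\NN_{n-1}$. Put $X=\exp((\log\ell)^3)$. By the prime number theorem for progressions, there is a prime $q=q_n\in[X,2X]$ which splits completely in $\MM_n$. Since $\ell$ is large,
\begin{equation}\label{eq:q}
p^{-n}\log q\ge200(\log\ell)^2.
\end{equation}

Fix a prime $\mathfrak q\mid q$ of $\MM_n$. By the Chinese remainder theorem, there is an integer $0\le x<pq^2$ such that $\theta=x-\omega$ is a uniformizer at $\mathfrak q$ and is congruent to $1$ modulo the prime above $p$. The other conjugates of $\theta$ are units at $\mathfrak q$, and $h(\theta)\ll(\log\ell)^3$.

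Let $\psi:G\to(\ZZ/\ell\ZZ)^\times$ be an injective character, and represent its values by integers. By Dirichlet's approximation theorem, there are $b\in(\ZZ/\ell\ZZ)^\times$ and integers $k_\sigma\equiv b\,\psi(\sigma)^{-1}\pmod\ell$ with $|k_\sigma|\ll\ell^{1-1/p^n}$. Put
\[
a=\prod_{\sigma\in G}(\sigma\theta)^{k_\sigma}.
\]
The exponent of $\mathfrak q$ in $a$ is prime to $\ell$. For $\tau\in G$ we have $\tau a=a^{\psi(\tau)}y_\tau^\ell$, where $y_\tau$ lies in the group generated by the conjugates of $\theta$.

Let $\pi=\pi_n$ be the unique $\ell$-th root of $a$ among the principal units of $\QQ_p\MM_n$. Then $h(\pi)\ll\ell^{-1/p^n}(\log\ell)^3$, so for large $\ell$ we have
\begin{equation}\label{eq:small}
0<h(\pi_n)<1/n.
\end{equation}
Identify $G$ with $\Gal(\QQ_p\MM_n/\QQ_p)$. By uniqueness of the root, $\tau\pi=\pi^{\psi(\tau)}y_\tau$. So $G$ acts on $\MM_n(\pi)$, extending its action on $\MM_n$. Let $\EE_n$ be the fixed field. Then
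\begin{equation}\label{eq:E}
\EE_n\subseteq\QQ_p,\qquad\EE_n\MM_n=\MM_n(\pi),\qquad[\EE_n:\QQ]=\ell.
\end{equation}

The field $\NN_n=\MM_n(\mug_\ell,\pi)$ is Galois over $\QQ$. Its group has the normal subgroup $V=\Gal(\NN_n/\MM_n(\mug_\ell))$ of order $\ell$, with quotient $G\times(\ZZ/\ell\ZZ)^\times$. By the formula for $\tau a$, the element $(\tau,u)$ acts on $V$ as multiplication by $u/\psi(\tau)$. The subgroup $\Gal(\NN_n/\EE_n)$ has index $\ell$ and order prime to $\ell$. It is thus a complement to $V$, and we identify it with $G\times(\ZZ/\ell\ZZ)^\times$. Its subgroup $Z=\{(\tau,\psi(\tau)):\tau\in G\}$ is central in $\Gal(\NN_n/\QQ)$.

Let $\widetilde\EE_n$ and $\AA_n$ be the fixed fields of $Z$ and $ZV$. They have the following properties.
\begin{itemize}
\item[(i)] $\widetilde\EE_n$ contains $\EE_n$, is Galois over $\QQ$, and is cyclic of degree $\ell_n$ over $\AA_n$.
\item[(ii)] $\AA_n/\QQ$ is abelian, totally ramified at $\ell_n$, and unramified at the primes other than $p$ and $\ell_n$.
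\item[(iii)] $\AA_n(\mug_{\ell_n})=\MM_n(\mug_{\ell_n})$ and $\widetilde\EE_n(\mug_{\ell_n})=\NN_n$.
\end{itemize}
For (ii), note that the inertia group $1\times(\ZZ/\ell\ZZ)^\times$ of $\MM_n(\mug_\ell)$ at $\ell$ maps onto $\Gal(\AA_n/\QQ)$. Property (iii) holds because $Z$ acts faithfully on $\mug_\ell$.

\subsection{End of the proof}
Let $\FF$, $\widetilde\FF$ and $\AA$ be the composita of all the $\EE_n$, all the $\widetilde\EE_n$ and all the $\AA_n$, respectively. Part (1) of Theorem \ref{thm:counter} follows from \eqref{eq:E} and (i).

The field $\FF(\mug_{p^\infty})$ contains every $\pi_n$. Since $\pi_n$ is a non-unit at some place above $q_n$, a given $\Gd$ contains only finitely many of them. With \eqref{eq:small}, this proves (3).

For (2), fix a number field $\KK$. We must show that $\KK\widetilde\FF$ has property (B). By (ii), $\Gal(\AA/\QQ)$ is topologically generated by the inertia groups at the primes $\ell_i$. Hence $\AA\cap\MM_n=\QQ$. By (i), the finite subextensions of $\widetilde\FF/\AA$ have degree prime to $p$. So $[\widetilde\FF\MM_n:\widetilde\FF]=p^n$. If $p^n>[\KK:\QQ]$, it follows that $\MM_n\not\subseteq\KK\widetilde\FF$, and then (iii) gives
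\begin{equation}\label{eq:noroot}
\zeta_{\ell_n}\notin\KK\widetilde\FF.
\end{equation}
Choose $n_0$ such that, for all $n>n_0$, \eqref{eq:noroot} holds and $q_n$ is unramified in $\KK$. Put $\BB_n=\KK\AA\widetilde\EE_1\cdots\widetilde\EE_n$. The union of these fields is $\KK\widetilde\FF$.

Let $n>n_0$, and let $\alpha\in\BB_n^\times$ with $h(\alpha)<1/25$. We show that $\alpha\in\BB_{n-1}$, using the notation of the $n$-th step. By the choice of the primes, $q$ is unramified in $\BB_{n-1}(\mug_\ell)$. By (iii), this field contains $\MM_n$, and $\BB_n(\mug_\ell)=\BB_{n-1}(\mug_\ell,\pi)$ is cyclic of degree $\ell$ over it. Let $\rho$ generate the Galois group. By (i), its restriction generates $\Gal(\BB_n/\BB_{n-1})$.

Choose a number field $\KK'$ with $\MM_n(\mug_\ell)\subseteq\KK'\subseteq\BB_{n-1}(\mug_\ell)$ and $\alpha\in\KK'(\pi)$. Choose integers $i,j$ such that $a^i\theta^{\ell j}$ is a uniformizer at $\mathfrak q$. Then $\ell\nmid i$, so its $\ell$-th root $\pi^i\theta^j$ generates $\KK'(\pi)$ over $\KK'$. The element $a^i\theta^{\ell j}$ remains a uniformizer at the places of $\KK'$ above $\mathfrak q$, and for this set of places $\nu=p^{-n}\log q$. By \eqref{eq:q}, Proposition \ref{prop:cond} applies and gives $\rho\alpha/\alpha\in\mug_\ell$. But $\rho\alpha/\alpha\in\BB_n$, so \eqref{eq:noroot} forces $\rho\alpha=\alpha$. Thus $\alpha\in\BB_{n-1}$.

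By descent, every element of $\KK\widetilde\FF$ of height less than $1/25$ lies in $\BB_{n_0}$. This field is abelian over the number field $\KK\widetilde\EE_1\cdots\widetilde\EE_{n_0}$, so it has property (B) by \cite{AZ}. Hence so does $\KK\widetilde\FF$. \qed

\end{document}
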